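# A short proof of the computable Hall harem theorem with controlled cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duda proved that a highly computable graph on $\mathbb N$ satisfying a computable expanding form of Hall's $d$-harem condition has a computable $(d-1)$-to-1 map along its edges whose orbits quickly reach short cycles. We give a short proof whose only external ingredient is the finite marriage theorem. The proof also shows that the computable expansion hypothesis is unnecessary: the ordinary $d$-harem condition suffices. It improves the bound on the time that vertex $n$ takes to reach a cycle from $2n$ to $n-1$.

## 1. Introduction

### Setting

Let $\mathbb N=\{1,2,\dots\}$, let $d\ge2$ be an integer, and let $G$ be a simple locally finite graph on $\mathbb N$. Write $N(u)$ for the set of neighbours of $u$, and $N(X)=\bigcup_{u\in X}N(u)$. The graph is *highly computable* if adjacency and degrees are computable. Equivalently, the finite set $N(u)$ can be computed from $u$.

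*Hall's $d$-harem condition* is

$$|N(X)|\ge d|X|\qquad\text{for every finite }X\subset\mathbb N. \tag{$H_d$}$$

The *computable expanding* condition, c.e.H.h.c.$(d)$, asks for a computable function $h$ with $h(0)=0$ such that, for all $m\ge0$ and all finite $X$,

$$|X|\ge h(m)\ \Longrightarrow\ |N(X)|\ge d|X|+m .$$

Its case $m=0$ is $(H_d)$.

For $A,B\subseteq\mathbb N$, a map $f:A\to B$ is *$k$-to-1* if every point of $B$ has exactly $k$ preimages. It is *along edges* if $f(v)\in N(v)$ for every $v\in A$. Following [1], a map $f:\mathbb N\to\mathbb N$ has *controlled sizes of its cycles* if:

1. $f^2(1)=1$;
2. every periodic point $n\ge2$ has least period at most $n$;
3. for every other $n\ge2$ there are $0\le t\le 2n$ and $1\le\ell\le n$ with $f^{t+\ell}(n)=f^t(n)$.

### Previous results

The Main Theorem of [1] is the following.

> **Theorem (Duda [1, Theorem 4.1]).** If $G$ is highly computable and satisfies c.e.H.h.c.$(d)$, then there is a computable $(d-1)$-to-1 map $f:\mathbb N\to\mathbb N$ along edges with controlled sizes of its cycles.

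Duda states this for a "fully reflected" bipartite graph $(\mathbb N,\mathbb N,E)$ with no edge between the two copies of a number. These assumptions say exactly that $E$ is symmetric and irreflexive, so $E$ is the edge relation of a simple graph $G$. By symmetry, his Hall inequalities for the right side follow from those for the left side, displayed above. A perfect $(1,k)$-matching of the bipartite graph is precisely a set $\{(f(v),v):v\in\mathbb N\}$, where $f:\mathbb N\to\mathbb N$ is $k$-to-1 along edges. The matching is computable exactly when $f$ is.

The expansion hypothesis comes from the theory of computable matchings. Manaster and Rosenstein [7] showed that a highly computable bipartite graph satisfying Hall's condition need not have a computable matching. Kierstead [6] showed that computable expansion restores the conclusion, and Duda and Ivanov [3] extended this to perfect $(1,k)$-matchings.

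To our knowledge, the only previous proof of Duda's theorem is his own [1, Sections 5–8]. It uses the theorem of [3], maintains a family of reserved partial matchings, and repeatedly repairs Hall's condition by alternating paths. The companion paper [2] proves a non-effective version under $(H_d)$ by a somewhat easier form of the same construction. It notes that neither version follows from the other.

### What is new

We give a short proof of a statement that contains both versions.

**Theorem 1.** *Let $d\ge2$, and let $G$ be a simple locally finite graph on $\mathbb N$ satisfying $(H_d)$. There is a $(d-1)$-to-1 map $f:\mathbb N\to\mathbb N$ along edges such that for every $n$ there are $t,\ell$ with*

$$f^{t+\ell}(n)=f^t(n),\qquad 0\le t\le n-1,\qquad 1\le\ell\le\max\{2,n-1\}. \tag{$*$}$$

*If $G$ is highly computable, then $f$ can be computed, uniformly in $d$ and the map $u\mapsto N(u)$.*

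Such an $f$ has controlled sizes of its cycles. For $n=1$, $(*)$ gives $t=0$ and $\ell\in\{1,2\}$, so $f^2(1)=1$. For $n\ge2$ it gives $t\le n-1$ and $\ell\le n$, and if $n$ is periodic then its least period divides $\ell$. Since c.e.H.h.c.$(d)$ implies $(H_d)$, Duda's theorem follows.

The proof never constructs a $d$-to-1 map, which is why it needs no expansion function. It builds a partial $(d-1)$-to-1 map, left undefined on a set of *roots*, and adds at most one root at each stage. Preimages are assigned only to vertices in sets where Hall's inequality has become an equality. There are never more such vertices than roots. This one count makes the construction effective and bounds the orbits. Afterwards an explicit formula turns the roots into points of 2-cycles.

Several ingredients are familiar. Splitting a matching problem at a tight set is the method of Halmos and Vaughan [5]. Locating small connected sets inside a finite ball is Kierstead's idea [6]. Following an orbit through vertices with no spare capacity, and ending it in a 2-cycle, also occurs in Duda's construction. Our last step is the usual shift along a ray, as in proofs of the Cantor–Bernstein theorem.

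We use one result without proof. It is Hall's marriage theorem [4], applied to $k$ copies of each set.

> **Hall's theorem.** Let $(A_u)_{u\in I}$ be a finite family of finite sets with $|\bigcup_{u\in X}A_u|\ge k|X|$ for all $X\subseteq I$. Then there are pairwise disjoint $k$-element sets $C_u\subseteq A_u$, $u\in I$.

## 2. Proof of Theorem 1

Put $k=d-1\ge1$. All computability claims refer to the case where $G$ is highly computable.

### Step 1. Tight sets

For a finite set $R\subset\mathbb N$, write $N_R(X)=N(X)\setminus R$. Call $R$ *admissible* if

$$|N_R(X)|\ge k|X|\qquad\text{for every finite }X.$$

Call a finite set $X$ *tight* for $R$ if equality holds. The set $R=\emptyset$ is admissible, and $X=\emptyset$ is always tight.

**Lemma 2.** *Let $R$ be admissible.*

*(a) There is a tight set $T=T(R)$ containing all tight sets, and $|T|\le|R|$.*

*(b) $T(R)$ can be computed from $R$.*

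*(c) If $x\notin N_R(T)$, then $R'=R\cup\{x\}$ is admissible and $T'=T(R')$ contains $T$. Every $k$-to-1 map $N_R(T)\to T$ along edges extends to a $k$-to-1 map $N_{R'}(T')\to T'$ along edges.*

*Proof.* (a) If $X$ is tight, then $(H_d)$ gives

$$k|X|=|N_R(X)|\ge(k+1)|X|-|R|,$$

so $|X|\le|R|$. If $X$ and $Y$ are tight, then

$$|N_R(X\cup Y)|\le|N_R(X)|+|N_R(Y)|-|N_R(X\cap Y)|\le k|X\cup Y|,$$

so $X\cup Y$ is tight. Hence a tight set of maximum size contains all the others.

(b) Link two vertices of $T$ when they have a common neighbour in $G$, and consider the connected components of $T$ under these links. They have pairwise disjoint neighbourhoods. Since $R$ is admissible and $T$ is tight, each component $Y$ is therefore tight. As $|N(Y)|>k|Y|$, the set $N(Y)$ meets $R$. As $|Y|\le|R|$, every vertex of $Y$ is within distance $2|R|$ of $R$ in $G$. So $T$ is the largest tight subset of the finite ball of radius $2|R|$ about $R$, and exhaustive search finds it.

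(c) Deleting $x$ lowers $|N_R(X)|$ by at most one, and does not lower it at all if $X$ is tight, since then $X\subseteq T$. Hence $R'$ is admissible. Also $N_{R'}(T)=N_R(T)$, so $T$ is tight for $R'$ and $T\subseteq T'$.

For $X\subseteq T'\setminus T$ we have

$$|N_{R'}(X)\setminus N_{R'}(T)|=|N_{R'}(X\cup T)|-k|T|\ge k|X|,$$

with equality when $X=T'\setminus T$. By Hall's theorem, $N_{R'}(T')\setminus N_{R'}(T)$ can be partitioned into $k$-element sets $C_u\subseteq N(u)$, $u\in T'\setminus T$. Extend the given map by sending $C_u$ to $u$. ∎

### Step 2. Choosing the roots

**Lemma 3.** *There are a set $R_\infty\subseteq\mathbb N$ of roots and a $k$-to-1 map $q:\mathbb N\setminus R_\infty\to\mathbb N$ along edges such that every $n$ satisfies one of the following:*

*(A) $q^i(n)$ is a root for some $0\le i\le n-1$;*

*(B) $q^i(n)=q^j(n)$ for some $1\le i<j\le n$.*

*Both $R_\infty$ and $q$ are computable.*

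*Proof.* We construct admissible sets $\emptyset=R_0\subseteq R_1\subseteq\cdots$ with $|R_n|\le n$. Writing $T_n=T(R_n)$, we also construct $k$-to-1 maps

$$q_n:N_{R_n}(T_n)\to T_n$$

along edges, each extending the previous one. We have $T_0=\emptyset$, and $q_0$ is the empty map.

At stage $n\ge1$, start at the vertex $n$ and try to apply $q_{n-1}$ successively $n$ times.

- Suppose this is possible. The $n$ values obtained lie in $T_{n-1}$, which has at most $n-1$ elements by Lemma 2(a). So two of them coincide, which secures (B). Put $R_n=R_{n-1}$ and $q_n=q_{n-1}$.
- Otherwise, after at most $n-1$ applications we are at a vertex $x$ outside the domain $N_{R_{n-1}}(T_{n-1})$. (Possibly $x$ is already in $R_{n-1}$.) Put $R_n=R_{n-1}\cup\{x\}$, which secures (A). By Lemma 2(c), $R_n$ is admissible and $q_{n-1}$ has an extension $q_n$ as required. Take the lexicographically first one.

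Let $R_\infty=\bigcup_nR_n$ and $q=\bigcup_nq_n$. The sets $R_n$ and $\operatorname{dom}q_n$ are disjoint, both increase with $n$, and one of them contains $n$. Hence $\operatorname{dom}q=\mathbb N\setminus R_\infty$. Moreover, after stage $n$ we know whether $n$ is a root and, if it is not, the value $q(n)$. Each stage is effective by Lemma 2(b), so $R_\infty$ and $q$ are computable.

Finally, fix $u$ and let $n\ge\max N(u)$. Every neighbour of $u$ lies in $R_n$ or in $\operatorname{dom}q_n=N_{R_n}(T_n)$. Thus

$$|N_{R_n}(T_n\cup\{u\})|=k|T_n|,$$

and admissibility forces $u\in T_n$. So $u$ has exactly $k$ preimages under $q_n$ for all large $n$, and hence under $q$. ∎

### Step 3. Closing up the roots

Let $c(u)$ be the least $q$-preimage of $u$. Each root $r$ starts a *ray*

$$r_0=r,\qquad r_{i+1}=c(r_i).$$

The $q$-orbit of $r_i$ stops at $r$ after exactly $i$ steps. So a ray has no repeated vertices, and different rays are disjoint. Define

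$$f(r_{2i})=r_{2i+1}\quad(r\in R_\infty,\ i\ge0),\qquad\quad f(v)=q(v)\quad\text{for all other }v.$$

This map is defined on all of $\mathbb N$, and it is along edges because adjacency is symmetric. In passing from $q$ to $f$, each vertex $r_{2i+1}$ loses the preimage $r_{2i+2}$ and gains the preimage $r_{2i}$. No other set of preimages changes. Hence $f$ is $k$-to-1.

Since $f$ interchanges $r_{2i}$ and $r_{2i+1}$, every ray vertex has period 2. Off the rays, $f$ agrees with $q$. We can now check $(*)$.

- In case (A), the $q$-orbit of $n$ meets a ray within $n-1$ steps. So does the $f$-orbit, and $(*)$ holds with $\ell=2$.
- In case (B), the $q$-orbit of $n$ never reaches a root, so it never meets a ray. It therefore equals the $f$-orbit, and $(*)$ holds with $t=i$ and $\ell=j-i$.

It remains to compute $f$. The value $c(u)$ is found by searching $N(u)$. Given $v$, iterate $q$ until a root or a repetition appears, which happens by Lemma 3. If a root $r$ appears after an even number $i$ of steps and $v=c^i(r)$, output $c(v)$. Otherwise output $q(v)$. The whole algorithm uses only $d$ and the map $u\mapsto N(u)$. This proves Theorem 1. ∎

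**Remark.** In Theorem 1, $(H_d)$ cannot be weakened to $(H_{d-1})$. Attach trees to a triangle so that every vertex has degree $d$. Take countably infinitely many disjoint copies of this graph, numbered so that the vertex $1$ lies on a triangle. Rotating each triangle and moving every other vertex one step towards its triangle gives a $(d-1)$-to-1 map along edges, so $(H_{d-1})$ holds.

However, a triangle vertex has only $d-2$ neighbours off its triangle. Under any $(d-1)$-to-1 map $f$ along edges, it therefore has a preimage on the triangle. So $f$ permutes each triangle without fixed points, and $f^2(1)\ne1$.

## 3. The computable geometric von Neumann conjecture

Duda uses his theorem to obtain computable versions of results of Whyte [9] and Schneider [8]. For completeness we derive these too, by a variant of Schneider's rearrangement along two rays.

A *coarse structure* on $\mathbb N$ is a family $\mathcal E$ of binary relations that contains the diagonal and is closed under subsets, finite unions, inverses and composition. Its *wobbling group* consists of the permutations of $\mathbb N$ whose graphs belong to $\mathcal E$. Write $E[F]=\{y:(x,y)\in E\text{ for some }x\in F\}$.

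The following contains Theorems A and B of [1], which assume the constant $d+2$ in place of $d+1$.

**Corollary 4.** *Let $d\ge3$, and let $\mathcal E$ be a coarse structure on $\mathbb N$. Suppose that $E\in\mathcal E$ is symmetric, that $E[\{x\}]$ is finite and computable from $x$, and that $|E[F]|\ge(d+1)|F|$ for all finite $F$.*

*(a) Some computable $E'\in\mathcal E$ is the edge relation of a $d$-regular forest on $\mathbb N$ in which it is decidable whether two vertices lie in the same tree.*

*(b) If $d=4$, the wobbling group contains two computable permutations that generate a free group of rank two in which no non-identity element has a fixed point.*

*Proof.* (a) Delete the diagonal from $E$. The resulting graph is highly computable and satisfies $|N(F)|\ge|E[F]|-|F|\ge d|F|$. Take $f$ from Theorem 1. Every orbit of $f$ reaches a cycle of length at least 2, which we can compute by iteration. Partition $\mathbb N$ according to the cycle reached. It is decidable whether two vertices lie in the same class, and we make each class into a $d$-regular tree.

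Fix a class, let $a$ be the least element of its cycle, and put $b=f(a)$. Declare $f(v)$ to be the parent of $v$ for every $v\ne a$ in the class. This gives a tree rooted at $a$, in which $a$ and $b$ have degree $d-1$ and all other vertices have degree $d$.

For each $z\in\{a,b\}$, put $z_0=z$ and let $z_{i+1}$ be the least non-periodic preimage of $z_i$. One exists, because each vertex has $d-1\ge2$ preimages and at most one of them is periodic. The orbit of $z_i$ first meets the cycle at $z$, after exactly $i$ steps, so the vertices of these two sequences are all distinct.

For $i\ge1$, all preimages of $z_i$ are non-periodic, so the largest one, $s_i$, differs from $z_{i+1}$. Change the parent of $s_i$ from $z_i$ to $z_{i-1}$. We have only replaced some parents by grandparents, so the result is still a tree rooted at $a$. The vertex $z_0$ gains the child $s_1$, while each $z_i$ with $i\ge1$ loses $s_i$ and gains $s_{i+1}$. The tree is now $d$-regular.

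The parent of $v\ne a$ is $f(v)$ or $f^2(v)$. We decide which by following $v$ to its cycle and computing the two sequences up to that depth. Thus the symmetric edge relation $E'$ of the forest is computable. It is contained in $E\cup(E\circ E)$, so it belongs to $\mathcal E$.

(b) In each tree, label the root $a$ by the empty word in the free group on $\sigma,\pi$. If a vertex has label $w$, label its children, in increasing order, by those of the words $\sigma w,\ \sigma^{-1}w,\ \pi w,\ \pi^{-1}w$ that are reduced. There are four such words at the root and three elsewhere. This computably identifies each tree with the Cayley graph of the free group.

Left multiplication on labels gives a computable free action on $\mathbb N$. Each generator moves every vertex to an $E'$-neighbour, and so belongs to the wobbling group. ∎
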